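\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{undecidable}}
\newtheorem*{thmC}{Theorem \ref{nonunique}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}

\title[Decomposability of solvable groups]{Decomposability of finitely generated metabelian and abelian-by-polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

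\begin{abstract}
We give an algorithm that finds, up to automorphism, all direct product decompositions of a finitely generated abelian-by-polycyclic-by-finite group. In particular, direct decomposability is decidable for finitely generated metabelian groups. We show that it is undecidable for finitely presented solvable groups of derived length three.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated metabelian group need not be finitely presented, and its subgroups need not be finitely generated. It does, however, satisfy the maximal condition on normal subgroups. Hall \cite{Hall54} proved this for every finitely generated group having an abelian normal subgroup with polycyclic-by-finite quotient. We call the class of these groups \emph{Hall's class}. Baumslag, Cannonito and Miller \cite{BCM} made the underlying module theory effective, and there are now extensive algorithmic theories for two of its subclasses, the polycyclic-by-finite groups \cite{BCRS,Segal} and the finitely generated metabelian groups \cite{BCR}. At derived length three even the word problem can be unsolvable, as Kharlampovich \cite{Kh} showed.

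Our subject is the recognition of direct products. Baumslag asked whether direct decomposability is decidable for finitely generated nilpotent groups (\cite{Bau99}, \cite[Problem N5]{BMS}). Baumslag, Miller and Ostheimer \cite{BMO} treated the torsion-free case and asked about groups with torsion. For finite permutation groups Wilson \cite{Wilson} has a polynomial-time algorithm. We solve the problem in all of Hall's class.

A group in this class is specified by a \emph{Hall presentation}: finitely many generators and relators, together with the requirement that a specified normal subgroup be abelian (Definition \ref{hallpres}). Finite presentations in the variety of metabelian groups are a special case. A \emph{Remak decomposition} is a direct decomposition into nontrivial, directly indecomposable factors.

\begin{thmA}
There is an algorithm which, given a Hall presentation of a group $G$, decides whether $G$ is a nontrivial direct product. It produces a finite nonempty list of Remak decompositions of $G$ such that every Remak decomposition of $G$ is the image of a listed one under a central automorphism.
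\end{thmA}

Thus one can compute, for instance, all the possible numbers of factors. For a finitely presented abelian-by-polycyclic group, an ordinary finite presentation is enough to decide decomposability and find a Remak decomposition (Corollary \ref{fp}). That there are only finitely many decompositions up to isomorphism is a theorem of Oger \cite{Oger}; our concern is to find them.

The method of \cite{BMO} is to decompose the Lie algebra of the rational closure. Der\'e and Vandermeersch \cite{DV} have recently used algebraic hulls to study direct products of minimax groups, and they point out the lack of such a tool for more general solvable groups. Groups in Hall's class may have infinite rank and need not be linear, so we work with modules instead. For a centerless group we locate elements of the unknown factors by means of associated primes. This requires an effective form of a filtration argument going back to Hall \cite{Hall59}. It also requires a test for whether a normal subgroup has trivial centralizer, which we obtain from Poincar\'e duality. When there is a center, we borrow from Wilson \cite{Wilson} the use of the centroid of a commutator map and the plan of lifting decompositions from central quotients. The Krull--Remak--Schmidt theorem is not available, and we carry out the lifting by classifying idempotents in a certain ring.

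In terms of derived length, Theorem \ref{main} is best possible. We deduce this from a construction of Baumslag, Gildenhuys and Strebel \cite{BGS}.

\begin{thmB}
No algorithm decides whether a finitely presented solvable group of derived length at most three is a nontrivial direct product.
\end{thmB}

Baumslag \cite{Bau75} showed that Remak decompositions of torsion-free nilpotent groups are not unique. In \cite{BMO} it is asked whether uniqueness holds when there is no abelian direct factor. A variation on Baumslag's groups shows that it does not.

\begin{thmC}
For every $n\geq 3$ there is a finitely generated torsion-free nilpotent group of class $3$ which has no nontrivial abelian direct factor, and which has Remak decompositions with $2$ and with $n$ factors.
\end{thmC}

Section \ref{background} collects the known algorithms that we use. Section \ref{centralizers} contains the module theory and the centralizer test. In Section \ref{modcenter} we find the direct factors modulo the center, and in Section \ref{lifting} we lift them and prove Theorem \ref{main}. The other two theorems are proved in Sections \ref{three} and \ref{examples}. None of our proofs depends on \cite{BMO}; see also Remark \ref{lifts}.

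We do not estimate the running time. We also leave open whether one can decide if a group in Hall's class has a subgroup of finite index which is a direct product of two infinite groups.

\section{Background material about presentations}
\label{background}

We abbreviate polycyclic-by-finite to PF. We write $G'$ for the derived subgroup, $Z(G)$ and $Z_2(G)$ for the center and second center, and $\ncl{Y}$ for the normal closure of $Y$. Modules are right modules. By \cite{Hall54}, the integral group ring of a PF group is Noetherian, and groups in Hall's class satisfy the maximal condition on normal subgroups, max-$n$.

\begin{prop}\label{known}
There are algorithms for the following tasks.
\begin{enumerate}
\item \cite{BCRS} Given a finite presentation of a PF group $Q$, decide membership in subgroups, find presentations for them, and compute their normal closures, intersections and centralizers. Find the Fitting subgroup $\Fit(Q)$, and a normal subgroup of finite index together with a series for it having infinite cyclic factors.
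\item \cite{BCM} Given also a finitely presented $\Z Q$-module and a finite subset $Y$ of it, decide membership in the submodule generated by $Y$, and find a finite presentation for that submodule on $Y$.
\item \cite{BCR} Given a finitely generated abelian group $A$ and a finitely presented $\Z A$-module $L$, find the associated primes of $L$ and the kernel $C_A(L)$ of the action.
\end{enumerate}
Moreover, the finite presentations of PF groups are recursively enumerable \cite{BCRS}.
\end{prop}

In (3), $C_A(L)$ is the image in $A$ of the center of the metabelian group $L\rtimes A$. From (2) we can compute kernels of module homomorphisms, intersections of submodules, and any initial segment of a resolution by finitely generated free modules. A transversal converts a presentation over $\Z Q$ into one over the group ring of a subgroup of finite index. We use linear algebra in finitely generated abelian groups without comment.

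\begin{defn}\label{hallpres}
A \emph{Hall presentation} $(X;R;S)$ consists of a finite set $X$ and finite subsets $R,S$ of the free group $F$ on $X$, such that $Q=F/\ncl{R\cup S}$ is PF. It defines the group
\[
G=F\big/\ncl{R}\,\ncl{R\cup S}'.
\]
We write $M$ for the normal closure of $S$ in $G$. Thus $M$ is abelian and $G/M=Q$.
\end{defn}

Since PF groups are finitely presented, max-$n$ shows that every group in Hall's class has a Hall presentation. For a metabelian presentation let $S$ consist of the commutators of the generators. For a finite presentation of a PF group let $S$ be empty.

Normal subgroups of $G$ are always specified by finite sets of normal generators. Adding these to $R$ gives a Hall presentation of the quotient. If $E\geq M$ is an abelian normal subgroup, then adding its normal generators to $S$ gives a new Hall presentation of $G$, with $E$ in place of $M$. We call this \emph{enlarging} $M$.

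\begin{lem}\label{basic}
Given a Hall presentation of $G$, we can
\begin{enumerate}
\item find a finite presentation of the $\Z Q$-module $M$, and decide membership in any given normal subgroup of $G$;
\item compute $[N_1,N_2]$ for given normal subgroups $N_1,N_2$;
\item find a presentation for the group generated by given central elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Magnus embedding, computed by Fox derivatives, identifies the abelianization of $\ncl{R\cup S}$ with a submodule of a free $\Z Q$-module. This submodule is generated by the images of $R\cup S$, and $M$ is its quotient by the submodule generated by the images of $R$. Proposition \ref{known}(2) gives a presentation of $M$ and lets us rewrite words lying in $M$ as module elements. We solve the word problem by testing first in $Q$ and then in $M$. Applied to quotients of $G$, this decides membership in normal subgroups.

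(2) We can compute $N_i\cap M$, since it is the kernel of the map from $M$ to the corresponding module for $G/N_i$. Find a finite set $Y_i\subseteq N_i$ which contains module generators of $N_i\cap M$ and whose image generates the group $N_iM/M$. Then $N_i=\langle Y_i\rangle(N_i\cap M)$. We claim that the $[y_1,y_2]$ with $y_i\in Y_i$ normally generate $[N_1,N_2]$. Work modulo their normal closure. Each element of $Y_1\cap M$ commutes with $Y_2$ and with $M$, hence with $N_2$. As $N_2$ is normal, all of $N_1\cap M$ commutes with $N_2$. Likewise $N_2\cap M$ commutes with $N_1$. Since $Y_1$ commutes with $Y_2$, the claim follows.

(3) First find the relations among the images of the elements in $Q$. This reduces us to finding the additive relations among finitely many $Q$-fixed elements of $M$. These are obtained by applying the augmentation to the coefficients of a generating set of module relations.
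\end{proof}

We will often use the following observation. If $G=H\times K$ and $N$ is any normal subgroup of $G$, then
\begin{equation}\label{split}
[N,G]=[N,H]\times[N,K],\qquad [N,H]\leq H,\quad [N,K]\leq K.
\end{equation}

\section{Centralizers of normal subgroups}
\label{centralizers}

In the first four results of this section, $Q$ is a given PF group and $L$ is a given finitely presented $\Z Q$-module. We need information about $L$ as a module for subgroups of $Q$, over which it is usually not finitely generated.

Suppose that $P$ is normal in $Q$ and that $Q/P$ is infinite cyclic, generated by the image of $t$. For a $\Z P$-module $U$ we write $U\otimes_{\Z P}\Z Q=\bigoplus_{i\in\Z}Ut^i$. Each summand is a $\Z P$-module.

\begin{lem}\label{filtration}
Given $P$, $t$ and a finite subset $Y$ of $L$, we can compute finite presentations of a $\Z P$-submodule $U$ of $L$ containing $Y$ and of two $\Z P$-modules $U_+,U_-$ with the following property. The module $L$ is the union of a chain $U=L_0\leq L_1\leq\cdots$ of $\Z P$-submodules in which each factor $L_{j+1}/L_j$ is isomorphic to some $U_+t^i$ or $U_-t^i$.
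\end{lem}

\begin{proof}
Include $Y$ among the generators of $L$. After multiplying the relators by powers of $t$, we may assume that their coefficients lie in $\bigoplus_{i=0}^d t^i\Z P$. Replace each generator $b$ by generators $b_i=bt^i$, $0\leq i\leq d$, and add the relators $b_{i+1}-b_it$. The old relators become $\Z P$-linear combinations of the new generators. We have now written
\begin{equation}\label{hnn}
L=\Big(\bigoplus_{i\in\Z}Ut^i\Big)\Big/\sum_{i\in\Z}Vt^i,
\end{equation}
where $U$ is a finitely presented $\Z P$-module and $V$ is a finitely generated $\Z P$-submodule of $U\oplus Ut$.

Compute $U_0=(V\cap U)+(V\cap Ut)t^{-1}$. This submodule of $U$ maps to zero in $L$. If $U_0\neq0$, replace $U$ by $U/U_0$ and $V$ by its image; this preserves \eqref{hnn}. Since $\Z P$ is Noetherian, after finitely many repetitions we have $V\cap U=V\cap Ut=0$.

Now a sum $\sum_{i=a}^b v_it^i$, with $v_i\in V$ and $v_a,v_b\neq0$, has nonzero components in both $Ut^a$ and $Ut^{b+1}$. Hence the image $L_{[a,b]}$ of $\bigoplus_{i=a}^bUt^i$ in $L$ is exactly
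\[
\Big(\bigoplus_{i=a}^bUt^i\Big)\Big/\sum_{i=a}^{b-1}Vt^i .
\]
In particular $L_{[0,0]}=U$. Put $U_+=(U\oplus Ut)/(U+V)$ and $U_-=(U\oplus Ut)/(Ut+V)$. Then
\[
L_{[a,b+1]}/L_{[a,b]}\cong U_+t^b,\qquad L_{[a-1,b]}/L_{[a,b]}\cong U_-t^{a-1}.
\]
Extending the interval $[0,0]$ alternately to the right and to the left gives the chain.
\end{proof}

Recall that an associated prime of a module over a commutative Noetherian ring is a prime ideal which is the annihilator of an element. Every nonzero module has one, whether or not it is finitely generated.

\begin{cor}\label{primes}
Let $A$ be a given abelian normal subgroup of $Q$.
\begin{enumerate}
\item We can find a finite presentation of the $\Z A$-submodule generated by a given finite subset of $L$.
\item If $A$ is central, we can find a finite set of prime ideals of $\Z A$ which contains every associated prime of $L$ over $\Z A$.
\end{enumerate}
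\end{cor}

\begin{proof}
Passing to a subgroup of finite index, we may assume that we have a series from $A$ to $Q$ with infinite cyclic factors. We use induction on its length. The case $Q=A$ is covered by Proposition \ref{known}. Otherwise let $P$ be the last proper term and apply Lemma \ref{filtration}. Part (1) reduces to the same problem for the $\Z P$-module $U$. In (2), $t$ centralizes $A$, so $U_\pm t^i\cong U_\pm$ as $\Z A$-modules. An associated prime of $L$ is associated to some $L_j$, and therefore to one of $U$, $U_+$, $U_-$. We apply induction to these three modules.
\end{proof}

\begin{lem}\label{kernel}
We can compute the kernel $C_Q(L)$ of the action of $Q$ on $L$.
\end{lem}

\begin{proof}
Put $K=C_Q(L)$. It is enough to decide whether $K=1$ and to find a nontrivial element of $K$ if there is one. We then factor out its normal closure and repeat, and the process stops by the maximal condition.

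Let $A=Z(\Fit(Q))$, and let $L_0$ be the $\Z A$-submodule generated by the given generators of $L$. Compute $B=C_A(L_0)$ by Corollary \ref{primes}(1) and Proposition \ref{known}(3). Since $L=\sum_{q\in Q}L_0q$, we have
\[
K\cap A=\{a\in A: a^q\in B\text{ for all }q\in Q\}.
\]
The conjugation maps span a subring of $\End(A)$. We find additive generators $u_1,\dots,u_k$ for it by starting from the identity and multiplying by the generators of $Q$ and their inverses until the span stops growing. Then $K\cap A=\bigcap_i u_i^{-1}(B)$ can be computed. If it is nontrivial we are done.

Suppose that $K\cap A=1$. A nontrivial normal subgroup of a nilpotent group meets the center nontrivially, so $K\cap\Fit(Q)=1$. An infinite PF group has nontrivial Fitting subgroup, so $K$ is finite. Let $Q_0$ be a torsion-free normal subgroup of finite index in $Q$. Then $K$ lies in $C=C_Q(Q_0)$. This group is center-by-finite, so $C'$ is finite by Schur's theorem. The preimage of the torsion subgroup of $C/C'$ is therefore a computable finite normal subgroup of $Q$ containing $K$. One of its elements lies in $K$ exactly when its finitely many conjugates all fix the generators of $L$, and this can be tested.
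\end{proof}

Let $L^N$ denote the set of fixed points of a subgroup $N$. The maps $v\mapsto v(x-1)$ are in general not module homomorphisms, so Proposition \ref{known} does not apply directly to $L^N$. Duality turns it into a homology module, which we can compute.

\begin{lem}\label{fixed}
Given a normal subgroup $N$ of $Q$, we can decide whether $L^N=0$.
\end{lem}

\begin{proof}
Let $N_1$ be the intersection of $N$ with a poly-(infinite cyclic) normal subgroup of finite index in $Q$, and let $n$ be its Hirsch length. Then $N_1$ is a Poincar\'e duality group of dimension $n$ (\cite{Bieri}; see also \cite[VIII.10]{Brown}). The subgroup $N_0$ generated by the squares in $N_1$ is normal in $Q$ and has finite index in $N$. It lies in the kernel of the orientation character, so it is an orientable Poincar\'e duality group of dimension $n$.

Thus $D=H_n(N_0,\Z)$ is infinite cyclic, and $Q/N_0$ acts on it by signs. An element $v\in L^{N_0}$ defines an $N_0$-map $\Z\to L$, and so a map $D\to H_n(N_0,L)$. By duality the resulting map
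\[
L^{N_0}\otimes D\longrightarrow H_n(N_0,L)
\]
is an isomorphism, and by naturality it is $Q/N_0$-equivariant. Applying this to $L\otimes D$ gives an isomorphism of $\Z[Q/N_0]$-modules
\[
L^{N_0}\cong H_n(N_0,L\otimes D).
\]

If $F_\bullet$ is a free resolution of a $\Z Q$-module $E$, then the $\Z[Q/N_0]$-module $H_n(N_0,E)$ is the $n$th homology of $F_\bullet\otimes_{\Z Q}\Z[Q/N_0]$. For finitely presented $E$ we can therefore compute a presentation of it, using Proposition \ref{known}(2) for $Q$ and for $Q/N_0$. Taking $E=\Z$ determines the signs on $D$. Changing signs in the presentation of $L$ gives a presentation of $L\otimes D$, and taking this for $E$ gives a presentation of $L^{N_0}$.

It remains to take fixed points under the finite normal subgroup $N/N_0$. Restrict to its centralizer in $Q/N_0$, which has finite index. Over this subgroup the maps $v\mapsto v(x-1)$, $x\in N/N_0$, are module homomorphisms, and we compute their common kernel.
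\end{proof}

From now until the end of the proof of Theorem \ref{main}, $G$ is given by a Hall presentation.

\begin{prop}\label{test}
Given a normal subgroup $N$ of $G$, we can decide whether $C_G(N)=1$ and, if not, find a nontrivial element of $C_G(N)$.
\end{prop}

\begin{proof}
The normal subgroup $C_G(N)$ either meets $M$ nontrivially or centralizes $M$. In either case, if it is nontrivial then so is its subgroup $C_G(NM)$. We may therefore assume that $N\geq M$.

Using Lemma \ref{kernel}, compute the normal subgroup $E\geq M$ with
\[
E/M=C_Q(M)\cap C_Q(N/M).
\]
It contains $C_G(N)$. Since $[E,N]\leq M$ and $[M,E]=1$, the three subgroups lemma gives $[E',N]=1$. If $E'\neq1$ we are done.

Otherwise $E$ is abelian. Enlarge $M$ to $E$ and find a presentation of $E$ as a $\Z[G/E]$-module. Then $C_G(N)$ is the set of fixed points of $NE/E$ on $E$, and Lemma \ref{fixed} decides whether it is trivial. If it is not, we enumerate $E$ until we find a nontrivial element fixed by a finite generating set of the group $NE/E$.
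\end{proof}

\begin{cor}\label{center}
We can compute generators and a presentation for $Z(G)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{test} with $N=G$. If it yields a nontrivial central element $z$, recursively compute $U/\langle z\rangle=Z(G/\langle z\rangle)$. The recursion stops by max-$n$. The map $u\mapsto([u,x])_{x\in X}$ induces a homomorphism of finitely generated abelian groups $U/\langle z\rangle\to\langle z\rangle^X$, with kernel $Z(G)/\langle z\rangle$. By Lemma \ref{basic} we can compute this kernel and then a presentation of $Z(G)$.
\end{proof}

\section{Direct factors modulo the center}
\label{modcenter}

\begin{defn}
A \emph{catalog} for $G$ is a finite set of normal subgroups which includes $HZ(G)$ for every direct factor $H$ of $G$.
\end{defn}

A catalog may have other members as well. We identify the members of a catalog for a quotient of $G$ with their preimages in $G$. By a proper quotient we mean a quotient by a nontrivial normal subgroup. We will build a catalog for $G$ from catalogs for finitely many proper quotients, beginning with the centerless case.

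\begin{prop}\label{centerless}
Suppose that $Z(G)=1$ and that we can compute catalogs for the proper quotients of $G$. Then we can compute a catalog for $G$.
\end{prop}

\begin{proof}
If $M=1$ and $Q$ is finite, list all normal subgroups. If $M=1$ and $Q$ is infinite, enlarge $M$ to $Z(\Fit(Q))$. So we may assume that $M\neq1$. Then $M_0=[M,G]$ is nontrivial, since $Z(G)=1$.

We construct a finite set $\Sigma_1$ of nontrivial elements of $G$. For each member $Y\geq M$ of a catalog for $G/M_0$, put
\[
D=[Y,G]M,\qquad A=Y/D,\qquad L=M/[M,D].
\]
Then $A$ is central in the PF group $G/D$, and $L$ is a finitely presented $\Z[G/D]$-module. Corollary \ref{primes}(2) gives a finite set of primes $\mathfrak p$ of $\Z A$. For each of them compute, by Proposition \ref{known}(3), the subgroup $W$ with
\[
W/D=C_A(\Z A/\mathfrak p)=\{a\in A:a-1\in\mathfrak p\}.
\]
It is normal in $G$ because $A$ is central. Apply Proposition \ref{test}, and if $C_G(W)\neq1$ put one nontrivial element of $C_G(W)$ into $\Sigma_1$.

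We claim that if $G=H\times K$ and $[M,H]\neq1$, then $\Sigma_1$ meets $H$. By \eqref{split},
\[
G/M_0=H/[M,H]\times K/[M,K].
\]
So the catalog includes the preimage $Y$ of $(KM_0/M_0)\,Z(G/M_0)$. This subgroup contains $K$ and $M$, and $[Y,G]\leq KM_0$. Hence $D\leq KM$ and $[M,D]\leq K$. It follows that $[M,H]$ embeds $G$-equivariantly in $L$. Choose $v\in[M,H]$ whose annihilator $\mathfrak p$ in $\Z A$ is prime. Then $\mathfrak p$ is one of the primes we listed, and the corresponding $W$ is the centralizer of $v$ in $Y$. Since $v\in H$, we have $K\leq W$. Therefore
\[
1\neq v\in C_G(W)\leq C_G(K)=H,
\]
where the last equality holds because $Z(K)=1$. This proves the claim.

For a finite set $\Sigma$ of nontrivial elements, let $\mathcal C(\Sigma)$ be the union of catalogs for the groups $G/\ncl{\sigma}$, $\sigma\in\Sigma$. If $G=H\times K$ and $\sigma\in\Sigma\cap H$, then $G/\ncl\sigma=H/\ncl\sigma\times K$, and the center of this group lies in the first factor. Hence $H\in\mathcal C(\Sigma)$. In particular, $\mathcal C(\Sigma_1)$ includes every direct factor which does not centralize $M$.

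Form $\Sigma_2$ by choosing a nontrivial element of $C_G(N)$ for each $N\in\mathcal C(\Sigma_1)$ with $C_G(N)\neq1$. Suppose that $G=H\times K$ with $H\neq1$ and $[M,H]=1$. Then $[M,K]=M_0\neq1$, so $K\in\mathcal C(\Sigma_1)$, and $\Sigma_2$ meets $C_G(K)=H$. Thus $\{1\}\cup\mathcal C(\Sigma_1\cup\Sigma_2)$ is a catalog for $G$.
\end{proof}

For groups with a center we use the centroid of a bilinear map, as in \cite{Wilson}. Write $Z=Z(G)$ and $Z_2=Z_2(G)$. Both can be computed by Corollary \ref{center}.

\begin{lem}\label{centroid}
We can compute a finite set of subgroups between $Z$ and $Z_2$ which includes $Z_2(K)Z$ for every direct factor $K$ of $G$.
\end{lem}

\begin{proof}
Put $V=Z_2/Z$, $A=G/G'$ and $T=[Z_2,G]\leq Z$. These are finitely generated abelian groups with computable presentations. Commutation gives a bilinear map $\beta:V\times A\to T$, and $\beta(v,A)=0$ only if $v=0$. Let $\Gamma$ be the set of $\alpha\in\End(V)$ for which there are $\gamma\in\End(A)$ and $\tau\in\End(T)$ with
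\[
\beta(\alpha v,a)=\beta(v,\gamma a)=\tau\beta(v,a)\qquad(v\in V,\ a\in A).
\]
This is a subring of $\End(V)$, and we can compute it by linear algebra. It is commutative, because
\[
\beta(\alpha_1\alpha_2v,a)=\tau_1\beta(v,\gamma_2a)=\beta(\alpha_1v,\gamma_2a)=\beta(\alpha_2\alpha_1v,a).
\]
The finite-dimensional commutative algebra $\Gamma\otimes\Q$ has finitely many idempotents, and they can be found by factoring polynomials over $\Q$. Each has at most finitely many preimages in $\Gamma$. So we can list the idempotents of $\Gamma$.

If $\pi$ is the projection of $G=H\times K$ onto $K$, then $[\pi(x),y]=[x,\pi(y)]=\pi([x,y])$ for all $x,y$. Hence $\pi$ induces an idempotent of $\Gamma$, with image $Z_2(K)Z/Z$. The preimages in $Z_2$ of the images of the idempotents form the required set.
\end{proof}

\begin{prop}\label{withcenter}
From a catalog for $G/Z$ we can compute a catalog for $G$.
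\end{prop}

\begin{proof}
Let $U$ run through the given catalog, and let $W$ run through the set of Lemma \ref{centroid}. If $w_1,\dots,w_l$ generate $W$, then $g\mapsto([w_j,g])_j$ is a homomorphism $G\to Z^l$ with kernel $C_G(W)$. It kills $[U,G]$, and the abelian group $U/[U,G]$ is generated by the normal generators of $U$. So we can compute $C_U(W)$. We put the preimage of $Z(G/C_U(W)')$ in our list.

Let $G=H\times K$. Then $HZ/Z$ is a direct factor of $G/Z$, so one of the pairs considered is
\[
U=HZ_2=H\times Z_2(K),\qquad W=Z(H)\times Z_2(K).
\]
For this pair $C_U(W)=H\times Z(Z_2(K))$, and so $C_U(W)'=H'$. The center of $G/H'$ is $H/H'\times Z(K)$, whose preimage is $HZ$.
\end{proof}

\begin{thm}\label{catalog}
There is an algorithm which computes a catalog for $G$.
\end{thm}

\begin{proof}
Compute $Z$. Apply Proposition \ref{centerless} if $Z=1$ and Proposition \ref{withcenter} otherwise, calling the algorithm recursively on the proper quotients required. If it terminates correctly on all Hall presentations of all proper quotients of a group, then it does so on every Hall presentation of that group. By max-$n$ it terminates correctly on $G$.
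\end{proof}

\section{Lifting decompositions across the center}
\label{lifting}

A decomposition of $G/Z$ may have no lift to $G$, or infinitely many. We will identify the lifts with the idempotents in a coset of an ideal, and classify them with the next lemma. The case $r=0$ is allowed.

\begin{lem}\label{idempotents}
Suppose we are given a ring $\Lambda$ with finitely generated additive group, an ideal $I$, an element $\theta$, a ring homomorphism $\rho:\Lambda\to\Mat_r(\Z)$, and positive integers $m,d$ such that
\[
\rho(I)\supseteq m\Mat_r(\Z),\qquad dI_0^3=0,\quad\text{where }I_0=I\cap\ker\rho.
\]
Let $\Delta$ be the group of units of $\Lambda$ lying in $1+I$. Then we can compute a finite set of idempotents in $\theta+I$ such that every idempotent in $\theta+I$ is $\Delta$-conjugate to one of them.
\end{lem}

\begin{proof}
The ideal $J=dI_0$ has finite index in $I_0$, and $J^3=0$. Thus $1+J\subseteq\Delta$.

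Let $\Gamma$ be the kernel of $\GL_r(\Z)\to\GL_r(\Z/dm\Z)$. We first show that $\Gamma\leq\rho(\Delta)$. Given $u\in\Gamma$, choose $f,g\in I$ with $\rho(1+df)=u$ and $\rho(1+dg)=u^{-1}$. Then $(1+df)(1+dg)=1+dk$, where $k\in I$ and $d\rho(k)=0$. Hence $k\in I_0$, and the product lies in $1+J$. The same holds in the other order, so $1+df\in\Delta$.

Every idempotent integer matrix is conjugate under $\GL_r(\Z)$ to a diagonal matrix with entries $0$ and $1$. Conjugating these by a transversal of $\Gamma$, we obtain a finite set $\mathcal E$ which meets every $\Gamma$-conjugacy class of idempotent matrices. Conjugation by $\Delta$ preserves $\theta+I$. So every idempotent in $\theta+I$ is $\Delta$-conjugate to one in
\[
\Omega=\{\lambda\in\theta+I:\rho(\lambda)\in\mathcal E\}.
\]
This set is a finite union of cosets of $I_0$, hence of cosets of $J$, and we can list them.

A coset $\lambda+J$ contains an idempotent only if $\lambda^2-\lambda\in J$. In that case $\mu=3\lambda^2-2\lambda^3$ lies in the same coset, and $\mu^2-\mu$ is a multiple of $(\lambda^2-\lambda)^2$. Two applications of this substitution therefore give an idempotent in the coset. Finally, if $e,e'$ are idempotents in the same coset, then $u=ee'+(1-e)(1-e')$ lies in $1+J$ and satisfies $eu=ue'$. So it suffices to list one idempotent from each coset in $\Omega$ which contains one.
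\end{proof}

Put $I=\Hom(G,Z)$. For an endomorphism $\theta$ of $G$ and $f\in I$, let $\theta+f$ be the endomorphism $g\mapsto\theta(g)f(g)$. The \emph{central automorphisms} of $G$ are the automorphisms of the form $1+f$.

\begin{thm}\label{lift}
Let $X_1,X_2$ be given normal subgroups of $G$ such that
\begin{equation}\label{pair}
Z\leq X_1\cap X_2,\qquad [X_1,X_2]=1,\qquad X_1X_2=G.
\end{equation}
We can compute a finite, possibly empty, list of decompositions $G=H\times K$ with $HZ=X_1$ and $KZ=X_2$, such that every decomposition of this kind is the image of a listed one under a central automorphism.
\end{thm}

\begin{proof}
By \eqref{pair}, $X_1\cap X_2=Z$ and $G/Z=X_1/Z\times X_2/Z$. Let $\pi$ be the projection of $G/Z$ onto $X_1/Z$. Let $\Theta$ be the set of endomorphisms $\theta$ of $G$ with $\theta(g)Z=\pi(gZ)$ for all $g$. The projection onto $H$ in a decomposition of the required kind is an idempotent in $\Theta$. Conversely, let $e\in\Theta$ be idempotent. Then $e(G)Z=X_1$ and $(\ker e)Z=X_2$. So $e(G)$ commutes with $\ker e$, and $G=e(G)\times\ker e$. We must therefore classify the idempotents in $\Theta$.

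First we decide whether $\Theta$ is empty. If $\theta\in\Theta$, then $f_1(x)=x^{-1}\theta(x)$ on $X_1$ and $f_2(x)=\theta(x)$ on $X_2$ define homomorphisms $f_i:X_i\to Z$ with
\begin{equation}\label{glue}
f_2(z)=zf_1(z)\qquad(z\in Z).
\end{equation}
Conversely, if $f_1,f_2$ satisfy \eqref{glue}, then $\theta(x_1x_2)=x_1f_1(x_1)f_2(x_2)$ is a well-defined element of $\Theta$. Now $X_i/X_i'$ is central in $G/X_i'$, so it is generated by the normal generators of $X_i$, and Lemma \ref{basic} gives a presentation for it. Thus \eqref{glue} is a system of linear equations in finitely generated abelian groups. If it has no solution we return the empty list. Otherwise we obtain an element $\theta$ of $\Theta$, and $\Theta=\theta+I$.

Next we place $\theta+I$ and $1+I$ in one ring. The finitely generated abelian group $I=\Hom(G/G',Z)$ is a ring, possibly without identity, under composition. Since $\theta(Z)\leq Z$, it is stable under composition with $\theta$ on either side. We have $\theta^2=\theta+h$ for some $h\in I$, and computing $\theta^3$ in two ways gives $\theta h=h\theta$. Form the ring $\Z[y]\oplus I$, in which the indeterminate $y$ acts on $I$ as $\theta$ does. The element $y^2-y-h$ commutes with $y$ and annihilates $I$ on both sides. The ideal it generates is therefore $\Z[y](y^2-y-h)$, and the quotient ring $\Lambda$ has additive group $\Z\oplus\Z y\oplus I$. Identify $y+f$ with $\theta+f$. Multiplication on the cosets $1+I$ and $y+I$ then agrees with composition of endomorphisms. In particular, the units in $1+I$ are central automorphisms.

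We verify the hypotheses of Lemma \ref{idempotents}. Let $Z_0$ consist of the elements of $Z$ which have finite order modulo $G'$. Then $Z/Z_0$ embeds in the largest torsion-free abelian quotient of $G$, and is free abelian, say of rank $r$. Restricting endomorphisms to $Z$ gives a ring homomorphism
\[
\rho:\Lambda\to\End(Z/Z_0)=\Mat_r(\Z).
\]
The image of $Z/Z_0$ has finite index $m$ in a direct summand of that torsion-free quotient. Projecting to the summand and multiplying by $m$ gives a homomorphism $\sigma:G\to Z/Z_0$ which restricts on $Z$ to $m$ times the natural map. Choose a section $j:Z/Z_0\to Z$. For each $u\in\Mat_r(\Z)$ we have $ju\sigma\in I$ and $\rho(ju\sigma)=mu$.

Let $d$ be the exponent of the torsion subgroup of $Z$. If $f,f',f''\in I_0$, then $f''(G)\leq Z$, $f'(Z)\leq Z_0$, and $f(Z_0)$ is a torsion group. Hence $dI_0^3=0$.

All these data are computable, so Lemma \ref{idempotents} applies. Conjugating an idempotent by an automorphism applies that automorphism to its image and kernel. This completes the proof.
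\end{proof}

Here is the whole algorithm. Given $G\neq1$, compute $Z$ and a catalog. Apply Theorem \ref{lift} to each pair of members of the catalog which satisfies \eqref{pair}, and discard the decompositions with a trivial factor. If $G=H\times K$, then $(HZ,KZ)$ is one of these pairs. So what remains represents every nontrivial decomposition into two factors, up to central automorphisms. If nothing remains, $G$ is indecomposable.

Otherwise, for each remaining decomposition apply the algorithm to $H\cong G/K$ and to $K\cong G/H$, and combine the resulting Remak decompositions in all possible ways. These groups are proper quotients of $G$, so the recursion terminates by max-$n$. Given a Remak decomposition $G=G_1\times\dots\times G_n$ with $n\geq2$, a central automorphism carries $(G_1,\,G_2\times\dots\times G_n)$ to a listed pair $(H,K)$. Central automorphisms of $H$ and $K$ extend to central automorphisms of $G$. By induction, the given decomposition is carried to one in the final list. We have proved the following.

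\begin{thm}\label{main}
There is an algorithm which, given a Hall presentation of a group $G$, decides whether $G$ is a nontrivial direct product. It produces a finite nonempty list of Remak decompositions of $G$ such that every Remak decomposition of $G$ is the image of a listed one under a central automorphism.
\end{thm}

The list may contain equivalent decompositions. We now show that for a finitely presented abelian-by-polycyclic group, the abelian normal subgroup need not be supplied.

\begin{cor}\label{fp}
There is an algorithm which, given a finite presentation $\langle X\mid R\rangle$ of an abelian-by-polycyclic group $G$, decides whether $G$ is a nontrivial direct product and finds a Remak decomposition.
\end{cor}

\begin{proof}
We run two searches in parallel. The first applies Tietze transformations, looking for the standard presentation of a direct product of two groups with nontrivial abelianizations. Since $G$ is solvable, it succeeds exactly when $G$ is a nontrivial direct product.

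The second enumerates the finite sets $S_0$ of words for which $G/N$ is PF, where $N=\ncl{S_0}$. Let $S=\{[s,x]:s\in S_0,\ x\in X\}$. The group $G/[N,G]$ is PF, so $(X;R;S)$ is a Hall presentation of $G/[N,G]'$. The search stops if Theorem \ref{main} reports that this quotient is not a nontrivial direct product. If $G=H\times K$ with $H,K\neq1$, this never happens: by \eqref{split} the quotient is $H/[N,H]'\times K/[N,K]'$, and both factors are nontrivial by solvability. If $G$ is not a nontrivial direct product, the search does stop, since for some $S_0$ the group $N$ is abelian and the quotient is $G$ itself.

Thus exactly one search succeeds. If it is the first, we repeat the procedure on the two factors. This ends by max-$n$.
\end{proof}

\section{Solvable groups of derived length three}
\label{three}

We use the following theorem of Baumslag, Gildenhuys and Strebel \cite{BGS}. There are a prime $p$, a finitely presented solvable group $U$ of derived length three, and a recursive sequence of words $w_1,w_2,\dots$, such that each $w_i$ is central in $U$ and satisfies $w_i^p=1$, but no algorithm decides whether $w_i=1$.

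\begin{thm}\label{undecidable}
No algorithm decides whether a finitely presented solvable group of derived length at most three is a nontrivial direct product.
\end{thm}

\begin{proof}
Each nontrivial direct factor of $U$ contributes a nontrivial summand to the finitely generated abelian group $U/U'$. So $U$ is a product of finitely many indecomposable groups, and these are finitely presented. In at least one of them it is undecidable whether the projection of $w_i$ is trivial. Replacing $U$ by that factor, we may assume that $U$ is indecomposable.

Let $P$ be a nonabelian group of order $p^3$, so that $P'=Z(P)=\langle c\rangle$ has order $p$. The groups
\[
G_i=(U\times P)/\langle(w_i,c^{-1})\rangle
\]
have derived length at most three, and we can write down finite presentations for them. If $w_i=1$, then $G_i=U\times P/P'$ is a nontrivial direct product.

Suppose that $w_i\neq1$. Then $G_i$ is a central product of $U$ and $P$, with $U\cap P=P'$ and $C_{G_i}(P)=U$. Let $G_i=H\times K$. By \eqref{split}, $P'=[P,H]\times[P,K]$, so we may assume that $[P,K]=1$ and $P'\leq H$. Then $K\leq U$, and hence $U=(U\cap H)\times K$. The first factor contains $P'$, so $K=1$. Thus $G_i$ is a nontrivial direct product if and only if $w_i=1$.
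\end{proof}

\section{Examples}
\label{examples}

Our examples are assembled from pieces modeled on the groups of \cite{Bau75}. The use of two coprime moduli follows \cite{Bau75} and \cite[Section 5]{BMO}.

Let $\mathcal P_2$ and $\mathcal P_3$ be partitions of $\{1,\dots,r\}$. Let $V$ be the free abelian group, written additively, with basis
\[
f_i,\quad a_{i,p},\quad s_{i,p},\quad c_{B,p}\qquad(1\leq i\leq r,\ \ p\in\{2,3\},\ \ B\in\mathcal P_p).
\]
For $i\in B\in\mathcal P_p$, let $t_{i,p}$ act on $V$ by
\[
a_{i,p}\mapsto a_{i,p}+ps_{i,p}-f_i,\qquad s_{i,p}\mapsto s_{i,p}+c_{B,p},
\]
fixing the other basis elements. These automorphisms commute and define a faithful action of $\Z^{2r}$. Put
\[
G=G(\mathcal P_2,\mathcal P_3)=V\rtimes\Z^{2r}.
\]
This group is torsion-free and nilpotent of class $3$. Its center is $Z=F\oplus C$, where $F$ is spanned by the $f_i$ and $C$ by the $c_{B,p}$. The derived subgroup is spanned by $C$ and the elements $ps_{i,p}-f_i$, so $G'\cap Z=C$.

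The image of each central element in $G/G'$ is divisible by $2$. A generator of an infinite cyclic direct factor would not have this property. So $G$ has no nontrivial abelian direct factor.

\begin{lem}\label{oneblock}
If one of the two partitions has a single block, then $G$ is indecomposable.
\end{lem}

\begin{proof}
Suppose that $G=H\times K$, with projections $\pi_H,\pi_K$. They induce complementary idempotents on $Z/C\cong F$. For $B\in\mathcal P_p$, let $N=N_{B,p}$ be generated by $Z$ and the elements $t_{i,p},a_{i,p},s_{i,p}$ with $i\in B$. These subgroups are normal and together generate $G$.

The group $[N,G]=[N,H]\times[N,K]$ meets $Z$ in the infinite cyclic group $\langle c_{B,p}\rangle$. Every nontrivial normal subgroup of $G$ meets $Z$ nontrivially, so $N$ centralizes $H$ or $K$. If it centralizes $K$, then $\pi_K(N)\leq Z$ and $\pi_K$ kills $[N,G]$. Hence
\[
\pi_K(f_i)=p\,\pi_K(s_{i,p})\in pZ\qquad(i\in B).
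\]
The same holds with $H$ in place of $K$.

Apply this to the block $\{1,\dots,r\}$, naming the factors so that its subgroup centralizes $K$. The idempotent induced by $\pi_K$ on $F$ is divisible by a prime, so it is zero. Thus $\pi_H$ induces the identity on $F$, and no $N_{B,p}$ can centralize $H$. They therefore all centralize $K$. So $K$ is an abelian direct factor, and $K=1$.
\end{proof}

\begin{lem}\label{permute}
For every permutation $\sigma$ of $\{1,\dots,r\}$ we have $G(\sigma\mathcal P_2,\mathcal P_3)\cong G(\mathcal P_2,\mathcal P_3)$.
\end{lem}

\begin{proof}
The map $\SL_r(\Z)\to\SL_r(\Z/2\Z)\times\SL_r(\Z/3\Z)$ is onto, and permutation matrices have determinant $1$ modulo $2$. So $F$ has a basis $f'_1,\dots,f'_r$ with $f'_{\sigma i}\equiv f_i \pmod{2F}$ and $f'_i\equiv f_i\pmod{3F}$. Put
\[
s'_{\sigma i,2}=s_{i,2}+\tfrac12(f'_{\sigma i}-f_i),\qquad s'_{i,3}=s_{i,3}+\tfrac13(f'_i-f_i).
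\]
Put also $a'_{\sigma i,2}=a_{i,2}$, $t'_{\sigma i,2}=t_{i,2}$ and $c'_{\sigma B,2}=c_{B,2}$, and leave the remaining generators unchanged. This gives new bases of $V$ and $\Z^{2r}$. Since $2s'_{\sigma i,2}-f'_{\sigma i}=2s_{i,2}-f_i$ and $3s'_{i,3}-f'_i=3s_{i,3}-f_i$, the action in these bases is the one defining $G(\sigma\mathcal P_2,\mathcal P_3)$.
\end{proof}

\begin{thm}\label{nonunique}
For every $n\geq 3$ there is a finitely generated torsion-free nilpotent group of class $3$ which has no nontrivial abelian direct factor, and which has Remak decompositions with $2$ and with $n$ factors.
\end{thm}

\begin{proof}
If a set of indices is a union of blocks of each partition, then $G(\mathcal P_2,\mathcal P_3)$ is the direct product of the corresponding groups for that set and its complement. Let $k=n-1$ and $r=2k$. Let $\mathcal P$ consist of $\{1,\dots,k\}$ and $k$ singletons, and let $\mathcal P^*$ consist of $\{k+1,\dots,2k\}$ and $k$ singletons. Then $G(\mathcal P,\mathcal P)$ is a product of $n$ groups, one for each block. The group $G(\mathcal P^*,\mathcal P)$ is a product of two groups, one for each half of the index set. All these factors are indecomposable by Lemma \ref{oneblock}, and the two products are isomorphic by Lemma \ref{permute}.
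\end{proof}

\begin{rem}\label{lifts}
A last example shows why Theorem \ref{lift} considers all lifts at once. The test in Section 4 of the arXiv version of \cite{BMO} chooses representatives for a polycyclic generating sequence of $X_i/Z$, and lets $H_i$ be the subgroup they generate. It then asks for a splitting $Z=A_1\times A_2$ with $Z(H_i)\leq A_i$. The outcome can depend on the representatives. Let $B=\langle a,b,c\rangle\rtimes\langle t\rangle$, where the base is free abelian of rank three and $a^t=ab$, $b^t=bc$, $c^t=c$. Let $B^*$ be a second copy, and let $G=B\times B^*$. With representatives $t,a,bc^*$ for the first factor, $H_1$ contains $[a,t]=b$ and hence $c^*$. Also $c^*=[b^*,t^*]$ lies in $H_2$. So the splitting does not exist for this choice, although the decomposition of $G/Z$ does lift to $G$.
\end{rem}

\end{document}
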